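\documentclass[a4paper,10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\title{Independent sets and the dual canonical basis\\ in quantum cluster algebras of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ty}{\tilde{y}}
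\newcommand{\tz}{\tilde{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\maketitle

\begin{abstract}
Let $w$ be the square of a bipartite Coxeter element of $\mathfrak{sl}_{n+1}$. We give a short proof of Lampe's theorem that the integral form of $U_v^+(w)$ is a quantum cluster algebra of type $A_n$ whose quantum cluster variables are rescaled dual canonical basis elements. We expand the relevant dual Poincar\'e-Birkhoff-Witt monomials in a quantum torus and find that only non-positive powers of $v$ occur. This forces the dual canonical basis element to be the constant term of the expansion, which is a sum over independent sets of the Dynkin diagram. The same sum describes a quantum cluster variable.
\end{abstract}

\section{Introduction}

{\it Cluster algebras} go back to Fomin-Zelevinsky \cite{FZ1}, and their quantizations to Berenstein-Zelevinsky \cite{BZ}. A guiding expectation of the theory is that mutation produces elements of the {\it dual canonical basis} of a quantum group. The natural setting is the subalgebra $U_v^+(w)$ of a quantized enveloping algebra that belongs to a Weyl group element $w$. Gei\ss-Leclerc-Schr\"oer \cite{GLS1} found a cluster structure on its classical limit, and Kimura \cite{Kimura} formulated the quantum conjecture.

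Lampe \cite{Lampe} treated the square $w$ of a bipartite Coxeter element of type $A_n$. He showed that the integral form of $U_v^+(w)$ is a quantum cluster algebra of type $A_n$ and that every quantum cluster variable is dual canonical up to a power of $v^{1/2}$. His proof determines all straightening relations, expands the generators in the quantum shuffle algebra, and then establishes four families of identities by a simultaneous induction.

More general theorems are now available. Gei\ss-Leclerc-Schr\"oer \cite{GLS2} constructed the quantum cluster structure for every $w$ in symmetric type. Hernandez-Leclerc \cite{HL2} showed that all quantum cluster monomials are dual canonical for squares of bipartite Coxeter elements of type $A$, $D$, $E$. They use quantum loop algebras together with results of \cite{HL1,Nakajima,Qin1}. Kimura-Qin \cite{KQ} handled acyclic quivers by means of perverse sheaves, Kang-Kashiwara-Kim-Oh \cite{KKKO} handled symmetric types by means of quiver Hecke algebras, and Qin \cite{Qin3} handled symmetrizable types by means of common triangular bases. The triangular basis of Berenstein-Zelevinsky \cite{BZ2} has an elementary construction, but their paper covers only the cluster monomials of acyclic seeds; the extension to all seeds by Qin \cite{Qin2} relies on \cite{KQ}.

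In this article we prove Lampe's theorem, Theorem \ref{Main} below, by a direct argument. The algebra $U_v^+(w)$ has generators $y_i,z_i$ for $1\leq i\leq n$. A single commutator computation embeds it in a quantum torus in which $z_i$ is a monomial and $y_i$ is a binomial. For a set $I$ of vertices, the normalized ordered product of the $y_i$ with $i\in I$ then expands as
$$\sum_{S\subseteq I}v^{-\ell(S)}X^{\by_I+\bg_S},$$
where $\ell(S)$ counts the edges of the Dynkin diagram inside $S$ and the $X^{\by_I+\bg_S}$ are distinct bar-invariant monomials. The corresponding dual canonical basis element is bar-invariant and, as we shall see, congruent to this sum modulo $v^{-1}$. It is therefore the sum of the terms with $\ell(S)=0$. When $I$ is an interval, this is a quantum cluster variable. The identities of Lampe's induction play no role in the proof, and we recover them afterwards in Theorem \ref{Recursions}. Even and odd $n$ are treated together.

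We use no result of \cite{Lampe} or of the general theories above. We quote the Poincar\'e-Birkhoff-Witt theorem, the Levendorski\u{\i}-Soibelman formula, the basic properties of the dual canonical basis, and three standard facts on quantum seeds. All of them are stated below.

Several ingredients have precedents. The mutation sequence in Proposition \ref{ClusterVariables} and the commutator in Lemma \ref{Relations}(c) occur in \cite{Lampe}. The sum over independent sets is a form of the Fibonacci polynomials of Fomin-Zelevinsky \cite{FZY}. It was quantized by Tran \cite{Tran}, and Hernandez-Leclerc \cite[Section 6]{HL1} obtained it as a truncated $q$-character. The torus embedding is an instance of Cauchon's deletion of derivations \cite{Cauchon} and parallels the truncated $(q,t)$-characters of \cite{HL2}. The comparison of maximal terms is customary for triangular bases, see \cite{BZ2,Qin2}. Our contribution is the constant term argument of Lemma \ref{Expansion} and Theorem \ref{ConstantTerm}, and the short route to it.

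\section{The alternating quiver and its quantum cluster algebra}

\subsection{The roots attached to $w$}

Fix $n\geq3$; for smaller $n$ the square of a Coxeter element does not have length $2n$. Let $Q$ be the quiver of type $A_n$ on $\{1,\ldots,n\}$ in which the odd vertices are sources and the even vertices are sinks. We write $i\sim j$ if $|i-j|=1$. Let $d_i\in\{1,2\}$ be the number of neighbours of $i$, and put $\eps_i=(-1)^{i-1}$. A set of vertices is {\it independent} if it contains no two neighbours. The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one.

Let $\alpha_i$ and $s_i$ be the simple roots and simple reflections of $\mathfrak{sl}_{n+1}$, with $(\alpha_i,\alpha_j)=2\delta_{ij}-\chi(i\sim j)$. Put $s_{\rm o}=s_1s_3\cdots$ and $s_{\rm e}=s_2s_4\cdots$. The expression
$$w=s_{\rm o}s_{\rm e}s_{\rm o}s_{\rm e}=s_{j_1}s_{j_2}\cdots s_{j_{2n}}$$
is reduced. The roots $\beta_k=s_{j_1}\cdots s_{j_{k-1}}(\alpha_{j_k})$ form four consecutive {\it blocks}:
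\begin{align*}
&\text{1.}\quad \eta_i=\alpha_i\quad(i\text{ odd}), &&\text{2.}\quad \zeta_i=s_{\rm o}(\alpha_i)\quad(i\text{ even}),\\
&\text{3.}\quad \zeta_i=s_{\rm o}s_{\rm e}(\alpha_i)\quad(i\text{ odd}), &&\text{4.}\quad \eta_i=s_{\rm o}s_{\rm e}s_{\rm o}(\alpha_i)\quad(i\text{ even}).
\end{align*}
Distinct roots of one block are orthogonal. The element $\alpha_i+\sum_{j\sim i}\alpha_j$ equals $s_{\rm e}(\alpha_i)$ for odd $i$ and $s_{\rm o}(\alpha_i)$ for even $i$. It follows that the $\zeta_i$ are a basis of the root lattice and that
\begin{align}
\label{Mesh}
\eta_i+\zeta_i=\sum_{j\sim i}\zeta_j,\qquad(\zeta_i,\zeta_j)=2\delta_{ij}+\chi(i\sim j).
\end{align}
If $\nu_{ij}$ is the number of common neighbours of $i$ and $j$, so that $\nu_{ii}=d_i$, then (\ref{Mesh}) gives
\begin{align}
\label{EtaZeta}
(\eta_i,\zeta_j)=\nu_{ij}+\chi(i\sim j)-2\delta_{ij}.
\end{align}

\subsection{The quantum torus and the initial seed}
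\label{Seed}

Let $\be_1,\ldots,\be_{2n}$ be the standard basis of $\ZZ^{2n}$. We write $\be_k=\by_i$ if $\beta_k=\eta_i$, and $\be_k=\bz_i$ if $\beta_k=\zeta_i$. For $\ba\in\ZZ^{2n}$ put $|\ba|=\sum_ka_k\beta_k$. Define
$$\bp_i=\by_i+\bz_i,\qquad\bg_i=\sum_{j\sim i}\bz_j-\bp_i,\qquad\by_S=\sum_{i\in S}\by_i,\qquad\bg_S=\sum_{i\in S}\bg_i.$$
Then $|\bg_i|=0$ by (\ref{Mesh}). The $\bz_i$ form a basis of $\ZZ^{2n}$ together with the $\bp_i$, and also together with the $\bg_i$. Let $\Lambda$ be the skew-symmetric form with $\Lambda(\be_l,\be_k)=(\beta_k,\beta_l)$ for $k<l$.

\begin{lemma}
\label{Form}
For all $i,j$ we have
\begin{align*}
\Lambda(\bg_i,\by_j)&=2\eps_i\delta_{ij},&\Lambda(\bg_i,\bz_j)&=-2\eps_i\delta_{ij},\\
\Lambda(\bg_i,\bp_j)&=0,&\Lambda(\bg_i,\bg_j)&=-2\eps_i\chi(i\sim j).
\end{align*}
\end{lemma}

\begin{proof}
The root $\eta_j$ lies in the first or the last block, so $\Lambda(\be_k,\by_j)=\eps_j(\beta_k,\eta_j)$ whenever $\be_k\neq\by_j$. Hence $\Lambda(\bg_i,\by_j)=\eps_j\big((|\bg_i|,\eta_j)+2\delta_{ij}\big)=2\eps_i\delta_{ij}$. Since $\Lambda(\bz_k,\bz_j)=\eps_k\chi(k\sim j)$, equation (\ref{EtaZeta}) yields
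$$\Lambda(\bg_i,\bz_j)=-\eps_i\nu_{ij}-\eps_i\chi(i\sim j)+\eps_i(\eta_i,\zeta_j)=-2\eps_i\delta_{ij}.$$
The other two formulae follow by linearity.
\end{proof}

The {\it quantum torus} $\mathcal{T}$ is the $\ZZ[v^{\pm1/2}]$-algebra with basis $X^{\ba}$, for $\ba\in\ZZ^{2n}$, and product
$$X^{\ba}X^{\bb}=v^{\frac12\Lambda(\ba,\bb)}X^{\ba+\bb}.$$
Its {\it bar involution} is the antiautomorphism that inverts $v^{1/2}$ and fixes every $X^{\ba}$. Thus an element is bar-invariant if and only if all its coefficients are.

We take $Z_i=X^{\bz_i}$ as mutable variables and $P_i=X^{\bp_i}$ as frozen variables. The $i$-th column of the exchange matrix $(b_{ki})$ is $-\eps_i\bg_i$, written in the basis of the $\bz_k$ and $\bp_k$. The corresponding quiver consists of $Q$ on the vertices $Z_i$, together with arrows $P_i\to Z_i$ for odd $i$ and $Z_i\to P_i$ for even $i$. This is the quiver of the base seed of \cite{Lampe}. By Lemma \ref{Form} we have $\Lambda(-\eps_i\bg_i,\bz_j)=2\delta_{ij}$ and $\Lambda(-\eps_i\bg_i,\bp_j)=0$. This is the compatibility condition of \cite[Definition 3.1]{BZ}, so we have a quantum seed of type $A_n$.

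Let $\mathcal{A}$ be its {\it quantum cluster algebra}, i.e., the $\ZZ[v^{\pm1/2}]$-algebra generated by all mutable and frozen quantum cluster variables. Frozen variables are not inverted. We need the following facts.
\begin{enumerate}
\item[(Q1)] The product of the new and the old variable of a mutation is the sum of the two exchange monomials, each multiplied by a power of $v^{1/2}$ \cite[Proposition 4.9]{BZ}.
\item[(Q2)] Quantum cluster variables are bar-invariant \cite[Proposition 6.2]{BZ}.
\item[(Q3)] The quantum exchange graph equals the classical one \cite[Theorem 6.1]{BZ}. In type $A_n$ this is the flip graph of the triangulations of an $(n+3)$-gon \cite[Section 12]{FZ2}.
\end{enumerate}
Two triangulations with a common diagonal are linked by flips that keep this diagonal. So (Q3) shows that there are at most $n(n+3)/2$ mutable quantum cluster variables.

\subsection{The quantum cluster variables}

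\begin{proposition}
\label{ClusterVariables}
The mutable quantum cluster variables of $\mathcal{A}$ are $Z_1,\ldots,Z_n$ and
$$D_{i,j}=\sum_{S\subseteq[i,j]\text{ independent}}X^{\by_{[i,j]}+\bg_S}\qquad(1\leq i\leq j\leq n).$$
\end{proposition}

\begin{proof}
Fix $i$ and mutate at $i,i+1,\ldots,n$ in this order. Let $V_j$ be the variable created at $j$, and put $V_{i-1}=Z_0=Z_{n+1}=1$. The exchange monomials at step $i$ are $P_i$ and $Z_{i-1}Z_{i+1}$. We claim that at step $j>i$ they are
$$V_{j-1}P_j\qquad\text{and}\qquad V_{j-2}P_{j-1}Z_{j+1}.$$
Suppose this is known up to step $j<n$. Then $Z_{j+1}$ occurs in no exchange monomial before step $j$. Hence column $j+1$ is still the initial one, and the formal quotient of its two monomials is $P_{j+1}/(Z_jZ_{j+2})$. Write $b_{j,j+1}=\pm1$. Mutation at $j$ changes the sign of this entry and adds $\pm\max(\pm b_{kj},0)$ to $b_{k,j+1}$ for $k\neq j$. In other words, it replaces $Z_j$ in the quotient by $V_{j-1}P_j/V_j$, whose numerator is the exchange monomial at $j$ that does not contain $Z_{j+1}$. The result is $V_jP_{j+1}/(V_{j-1}P_jZ_{j+2})$, which proves the claim.

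Up to powers of $v^{1/2}$ we have $P_jZ_j^{-1}=X^{\by_j}$ and $Z_{j-1}Z_{j+1}Z_j^{-1}=X^{\by_j+\bg_j}$. So (Q1) gives $V_i=D_{i,i}$ up to a power of $v^{1/2}$ in each term, and for $j>i$ it gives
$$V_j=v^{r}\,V_{j-1}X^{\by_j}+v^{r'}\,V_{j-2}X^{\by_{j-1}+\by_j+\bg_j}\qquad\text{with }r,r'\in\tfrac12\ZZ.$$
An independent subset of $[i,j]$ either lies in $[i,j-1]$ or consists of $j$ and an independent subset of $[i,j-2]$. By induction, $V_j$ involves exactly the monomials of $D_{i,j}$, and each coefficient is a power of $v^{1/2}$. By (Q2) all these coefficients are $1$, so $V_j=D_{i,j}$. We have found $n(n+3)/2$ distinct mutable variables, so there are no others.
\end{proof}

\section{The algebra $U_v^+(w)$ inside the quantum torus}

\subsection{The Poincar\'e-Birkhoff-Witt basis and the dual canonical basis}

Put $\KK=\mathbb{Q}(v^{1/2})$. The $\KK$-algebra $U_v(\mathfrak{sl}_{n+1})$ is generated by $E_i$, $F_i$ and commuting elements $K_i^{\pm1}$. These satisfy the quantum Serre relations and
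\begin{gather*}
K_iE_jK_i^{-1}=v^{(\alpha_i,\alpha_j)}E_j,\qquad K_iF_jK_i^{-1}=v^{-(\alpha_i,\alpha_j)}F_j,\\
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{v-v^{-1}}.
\end{gather*}
The subalgebra $U_v(\mathfrak{n})$ generated by the $E_i$ is graded by $|E_i|=\alpha_i$. Let $\sigma$ be its antiautomorphism that fixes every $E_i$ and inverts $v^{1/2}$.

Lusztig's automorphisms $T_i=T'_{i,-1}$ \cite[Chapter 37]{Lusztig} satisfy $T_i^{-1}(E_i)=-F_iK_i$ and $T_i(E_j)=E_jE_i-v^{-1}E_iE_j$ for $j\sim i$. For $|i-j|\geq2$ we have $T_i(E_j)=E_j$ and $T_iT_j=T_jT_i$. Put $T_{\rm o}=T_1T_3\cdots$ and $T_{\rm e}=T_2T_4\cdots$. The {\it root vectors} are $E(\beta_k)=T_{j_1}\cdots T_{j_{k-1}}(E_{j_k})$. Permuting the letters within a block gives another reduced expression for $w$ with the same root vectors.

The following theorem holds for every reduced expression, see Lusztig \cite[Chapter 40]{Lusztig} and Levendorski\u{\i}-Soibelman \cite[Proposition 5.5.2]{LS}.

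\begin{theorem}
\label{PBW}
The monomials $E(\beta_1)^{a_1}\cdots E(\beta_{2n})^{a_{2n}}$ with $\ba\in\NN^{2n}$ are a basis of a subalgebra $U_v^+(w)\subseteq U_v(\mathfrak{n})$. For $k<l$ the element
$$E(\beta_l)E(\beta_k)-v^{(\beta_k,\beta_l)}E(\beta_k)E(\beta_l)$$
is a linear combination of ordered monomials of degree $\beta_k+\beta_l$ in the $E(\beta_m)$ with $k<m<l$.
\end{theorem}

In particular, $U_v^+(w)$ is an iterated Ore extension of $\KK$ and has a skew field of fractions $\mathcal{F}$.

Let $\hgt$ denote the height on the root lattice. The {\it dual Poincar\'e-Birkhoff-Witt basis} with respect to Kashiwara's bilinear form consists of the elements
$$E[\ba]^*=v^{-\sum_k\binom{a_k}{2}}E^*(\beta_1)^{a_1}\cdots E^*(\beta_{2n})^{a_{2n}},\qquad E^*(\beta)=(1-v^{-2})^{1-\hgt\beta}E(\beta),$$
see \cite[Proposition 38.2.3]{Lusztig} and \cite[Section 2.2]{Leclerc}. We write $y_i=E^*(\eta_i)$ and $z_i=E^*(\zeta_i)$. The {\it integral form} is
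$$\mathcal{A}_v(w)=\bigoplus_{\ba\in\NN^{2n}}\ZZ[v^{\pm1/2}]\,E[\ba]^*.$$

Let $\mathcal{B}^*$ be the dual of Lusztig's canonical basis under the same form. For the next theorem see Kimura \cite[Section 4, in particular Theorem 4.29]{Kimura}, where $q=v^{-1}$; for part (3) see also Caldero \cite[Section 2.1]{Caldero}.

\begin{theorem}
\label{DualCanonical}
The set $\mathcal{B}^*\cap U_v^+(w)$ consists of elements $B[\ba]^*$ of degree $|\ba|$, indexed by $\ba\in\NN^{2n}$, such that
\begin{enumerate}
\item[(1)] $B[\ba]^*-E[\ba]^*\in\sum_{\bb\neq\ba,\ |\bb|=|\ba|}v^{-1}\ZZ[v^{-1}]\,E[\bb]^*$;
\item[(2)] $\sigma(B[\ba]^*)=v^{\frac12(|\ba|,|\ba|)-\hgt|\ba|}\,B[\ba]^*$;
\item[(3)] $B[\be_k]^*=E^*(\beta_k)$.
\end{enumerate}
\end{theorem}

We will work with the rescaled elements
$$M(\ba)=v^{\frac14(|\ba|,|\ba|)}E[\ba]^*,\qquad C(\ba)=v^{\frac14(|\ba|,|\ba|)}B[\ba]^*,\qquad\ty_i=v^{1/2}y_i,\qquad\tz_i=v^{1/2}z_i.$$

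\subsection{The relations between the generators}

\begin{lemma}
\label{Relations}
Let $i\neq j$.
\begin{enumerate}
\item[(a)] We have $\tz_j\tz_i=v^{\Lambda(\bz_j,\bz_i)}\tz_i\tz_j$ and $\tz_j\ty_i=v^{\Lambda(\bz_j,\by_i)}\ty_i\tz_j$.
\item[(b)] The element $\ty_j\ty_i-v^{\Lambda(\by_j,\by_i)}\ty_i\ty_j$ is a polynomial in $\tz_1,\ldots,\tz_n$.
\item[(c)] For odd $i$ we have
$$\tz_i\ty_i-v^{d_i-2}\,\ty_i\tz_i=v^{d_i/2-1}(v-v^{-1})\prod_{k\sim i}\tz_k.$$
For even $i$ the same holds with $\ty_i$ and $\tz_i$ interchanged on the left-hand side.
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair of roots in (a) and (b) we can permute the letters within the blocks so that only roots $\zeta_k$ lie between the two. Theorem \ref{PBW} then gives (b). It also gives (a), because the $\zeta_k$ are linearly independent: $\zeta_i+\zeta_j$ is not a sum of other roots $\zeta_k$, and $\eta_i+\zeta_j$ has coefficient $-1$ at $\zeta_i$.

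For (c) put $d=d_i$, and put $\partial_k(x)=xE_k-v^{-1}E_kx$ for $k\sim i$. Consider
$$G=\Big(\prod_{k\sim i}T_k\Big)(E_i)=\Big(\prod_{k\sim i}\partial_k\Big)(E_i),\qquad H=T_i^{-1}(E_i)=-F_iK_i.$$
The $E_k$ with $k\sim i$ commute with each other and with $F_i$. Moreover $\partial_k(K_i)=0$ and $\partial_k(K_i^{-1})=(v-v^{-1})E_kK_i^{-1}$. Hence
$$GF_i-F_iG=\Big(\prod_{k\sim i}\partial_k\Big)\Big(\frac{K_i-K_i^{-1}}{v-v^{-1}}\Big)=-(v-v^{-1})^{d-1}\Big(\prod_{k\sim i}E_k\Big)K_i^{-1}.$$
Since $K_iG=v^{2-d}GK_i$, we obtain
$$GH-v^{d-2}HG=(v-v^{-1})^{d-1}\prod_{k\sim i}E_k.$$
If $i$ is odd, apply $T_{\rm o}$, which sends $G,H,E_k$ to $E(\zeta_i),E(\eta_i),E(\zeta_k)$. If $i$ is even, apply $T_{\rm o}T_{\rm e}$, which sends them to $E(\eta_i),E(\zeta_i),E(\zeta_k)$. Finally substitute
$$E(\beta)=\kappa^{-1}(1-v^{-2})^{\hgt\beta}\cdot v^{1/2}E^*(\beta),\qquad\kappa=v^{-1/2}(v-v^{-1}).$$
The powers of $1-v^{-2}$ cancel by homogeneity, and the constant becomes $(v-v^{-1})^{d-1}\kappa^{2-d}=v^{d/2-1}(v-v^{-1})$.
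\end{proof}

\subsection{The embedding}

\begin{proposition}
\label{Embedding}
There is an embedding of algebras $U_v^+(w)\hookrightarrow\KK\otimes\mathcal{T}$ with
$$\tz_i\mapsto X^{\bz_i},\qquad\ty_i\mapsto X^{\by_i}+X^{\by_i+\bg_i}.$$
\end{proposition}

\begin{proof}
Conjugation by $K_k$ extends from $U_v^+(w)$ to $\mathcal{F}$. Say that $x\in\mathcal{F}$ has {\it type} $\ba\in\ZZ^{2n}$ if
$$K_kxK_k^{-1}=v^{(\alpha_k,|\ba|)}x\quad\text{and}\quad\tz_kx\tz_k^{-1}=v^{\Lambda(\bz_k,\ba)}x\qquad\text{for all }k.$$
Types add under multiplication. The eigenvalues determine $\ba=\sum_i(l_i\bg_i+b_i\bz_i)$: the first family determines $|\ba|=\sum_ib_i\zeta_i$, and the second then determines the $l_i$ by Lemma \ref{Form}. So non-zero elements of distinct types are linearly independent.

By Lemma \ref{Relations}(a), the rule $X^{\bz_i}\mapsto\tz_i$ defines a homomorphism to $\mathcal{F}$ from the subtorus generated by the $X^{\pm\bz_i}$. This subtorus contains $X^{\by_i+\bg_i}$, since $\by_i+\bg_i=\sum_{k\sim i}\bz_k-\bz_i$. Let $c_i$ be the image of this monomial, an element of type $\by_i+\bg_i$, and put $t_i=\ty_i-c_i$. Then $t_i\neq0$, as otherwise two distinct ordered monomials of Theorem \ref{PBW} would be proportional.

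We claim that $t_i$ has type $\by_i$. The condition on the $K_k$ holds because $|\bg_i|=0$. The condition on $\tz_k$ for $k\neq i$ follows from Lemma \ref{Relations}(a) and $\Lambda(\bz_k,\bg_i)=0$. Now let $k=i$, and suppose that $i$ is odd. Then $\Lambda(\bz_i,\by_i)=d_i-2$ and $\Lambda(\bz_i,\by_i+\bg_i)=d_i$, so
$$\tz_ic_i=v^{d_i/2}\prod_{j\sim i}\tz_j,\qquad c_i\tz_i=v^{-d_i/2}\prod_{j\sim i}\tz_j.$$
Thus the relation of Lemma \ref{Relations}(c) remains true with $c_i$ in place of $\ty_i$. Subtraction gives $\tz_it_i=v^{d_i-2}t_i\tz_i$, as required. For even $i$ reverse all products.

Next substitute $\ty_i=t_i+c_i$ and $\ty_j=t_j+c_j$ in Lemma \ref{Relations}(b). Neither the terms involving $c_i$ or $c_j$ nor the monomials in the $\tz_k$ contribute to the component of type $\by_i+\by_j$. That component therefore reads $t_jt_i=v^{\Lambda(\by_j,\by_i)}t_it_j$.

Hence $X^{\by_i}\mapsto t_i$ and $X^{\bz_i}\mapsto\tz_i$ define a homomorphism $\KK\otimes\mathcal{T}\to\mathcal{F}$. It is injective because it sends $X^{\ba}$ to a non-zero element of type $\ba$. Its image contains the generators $\tz_i$ and $\ty_i=t_i+c_i$ of $U_v^+(w)$.
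\end{proof}

From now on we regard $U_v^+(w)$ as a subalgebra of $\KK\otimes\mathcal{T}$. On homogeneous elements consider the map $x\mapsto v^{\hgt|x|}\sigma(x)$. It reverses products and inverts $v^{1/2}$. By Theorem \ref{DualCanonical} it fixes every $C(\ba)$, and in particular the generators $\ty_i$ and $\tz_i$. These generators are also bar-invariant, so the map is the restriction of the bar involution. Consequently every $C(\ba)$ is bar-invariant.

\subsection{The dual canonical basis element as a constant term}

Write $\bb\prec\ba$ if $\bb-\ba$ is a non-zero $\NN$-linear combination of the $\bg_i$. This is a partial order, and if $\bb\prec\ba$, then no $\by_i$-coordinate of $\bb$ exceeds that of $\ba$. The definitions give
$$M(\ba)=v^{\frac12\sum_{k<l}a_ka_l(\beta_k,\beta_l)}\big(v^{1/2}E^*(\beta_1)\big)^{a_1}\cdots\big(v^{1/2}E^*(\beta_{2n})\big)^{a_{2n}}.$$
The same expression with $X^{\be_k}$ in place of $v^{1/2}E^*(\beta_k)$ equals $X^{\ba}$. Therefore
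\begin{align}
\label{Triangular}
M(\ba)\in X^{\ba}+\sum_{\bb\prec\ba}\ZZ[v^{\pm1/2}]X^{\bb}.
\end{align}
This has the following consequence.
\begin{itemize}
\item[($*$)] If $x=\sum_{\bb}f_{\bb}M(\bb)$ and $\bb$ is maximal among the indices with $f_{\bb}\neq0$, then $f_{\bb}$ is the coefficient of $X^{\bb}$ in $x$.
\end{itemize}

\begin{corollary}
\label{Ring}
We have $\mathcal{A}_v(w)=U_v^+(w)\cap\mathcal{T}$. In particular, $\mathcal{A}_v(w)$ is a ring.
\end{corollary}

\begin{proof}
The inclusion $\subseteq$ follows from (\ref{Triangular}). Conversely, let $x=\sum f_{\bb}M(\bb)$ lie in $\mathcal{T}$. By ($*$) the coefficient of a maximal term lies in $\ZZ[v^{\pm1/2}]$. Subtract this term and use induction on the number of terms.
\end{proof}

For a set $S$ of vertices let $\ell(S)$ be the number of arrows of $Q$ with both ends in $S$.

\begin{lemma}
\label{Expansion}
Let $\ba=\by_I+\sum_ib_i\bz_i$ with $I\subseteq\{1,\ldots,n\}$ and $b_i\in\NN$. Then
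$$M(\ba)=\sum_{S\subseteq I}v^{-\ell(S)-\sum_{i\in S}b_i}\,X^{\ba+\bg_S}.$$
\end{lemma}

\begin{proof}
Put $\bb=\sum_ib_i\bz_i$. Up to a power of $v^{1/2}$, the element $M(\ba)$ equals
$$\prod_{i\in I\text{ odd}}\big(X^{\by_i}+X^{\by_i+\bg_i}\big)\cdot X^{\bb}\cdot\prod_{i\in I\text{ even}}\big(X^{\by_i}+X^{\by_i+\bg_i}\big).$$
Multiply out, and let $S$ be the set of factors from which the second summand is taken. For $S=\emptyset$ the coefficient in $M(\ba)$ is $1$ by (\ref{Triangular}). By Lemma \ref{Form}, passing from $\emptyset$ to $S$ changes the exponent of $v$ by
\begin{itemize}
\item $\frac12\Lambda(\bg_i,\bb)=-b_i$ for each odd $i\in S$,
\item $\frac12\Lambda(\bb,\bg_i)=-b_i$ for each even $i\in S$,
\item $\frac12\Lambda(\bg_i,\bg_j)=-\chi(i\sim j)$ for each odd $i\in S$ and even $j\in S$.
\end{itemize}
All other pairings of a $\bg_i$ with another factor vanish.
\end{proof}

\begin{theorem}
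\label{ConstantTerm}
For $\ba$ as in Lemma \ref{Expansion} we have
$$C(\ba)=\sum_SX^{\ba+\bg_S},$$
where $S$ runs through the independent subsets of $\{i\in I\colon b_i=0\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{DualCanonical}(1) we can write $C(\ba)=\sum_{\bb}f_{\bb}M(\bb)$ with $f_{\ba}=1$ and all other $f_{\bb}\in v^{-1}\ZZ[v^{-1}]$. If $\bb$ is maximal with $f_{\bb}\neq0$, then $f_{\bb}$ is bar-invariant by ($*$), and this forces $\bb=\ba$. So every $\bb$ that occurs satisfies $\bb\preceq\ba$. Its $\by_i$-coordinates are then $0$ or $1$, and Lemma \ref{Expansion} applies to $M(\bb)$.

It follows that the coefficients of $C(\ba)$ in $\mathcal{T}$ lie in $\ZZ[v^{-1}]$ and agree with those of $M(\ba)$ modulo $v^{-1}\ZZ[v^{-1}]$. A bar-invariant element of $\ZZ[v^{-1}]$ is constant. Hence $C(\ba)$ is the sum of those terms in Lemma \ref{Expansion} in which the exponent of $v$ is zero.
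\end{proof}

\begin{remark}
The bound on the $\by_i$-coordinates is needed, since $\ty_i^{\,2}$ has the coefficient $v+v^{-1}$ at $X^{2\by_i+\bg_i}$. The argument therefore does not reach all quantum cluster monomials, for which we refer to \cite{HL2,KQ}.
\end{remark}

\section{The quantum cluster algebra structure on $\mathcal{A}_v(w)$}

\begin{definition}
For $1\leq i\leq j\leq n$ put $p_i=B[\bp_i]^*$, $\Delta^v_{i,j}=B[\by_{[i,j]}]^*$ and $s_{i,j}=\eta_i+\cdots+\eta_j$. We use the conventions $\Delta^v_{i,i-1}=1$, $s_{i,i-1}=0$, $z_{n+1}=1$ and $\bz_{n+1}=0$.
\end{definition}

Theorem \ref{ConstantTerm} contains the three special cases
\begin{align}
\label{Identification}
v^{1/2}z_i=Z_i,\qquad v^{\frac14(\eta_i+\zeta_i,\eta_i+\zeta_i)}p_i=P_i,\qquad v^{\frac14(s_{i,j},s_{i,j})}\Delta^v_{i,j}=D_{i,j}.
\end{align}
These suffice for Theorem \ref{Main}. Before stating it, we read off the recursions of \cite[Section 4]{Lampe} with their exact powers of $v$. They are not used later.

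\begin{theorem}
\label{Recursions}
Let $i\geq1$ and $i+2\leq j\leq n$. Abbreviate $\Delta_k=\Delta^v_{i,k}$, $m_k=(\eta_k,s_{i,k-1})$, $\theta=\chi(j\geq i+3)$ and $A_{i,j}=-1-\chi(j\geq i+4)$.
\begin{enumerate}
\item[(a)] For even $j$ we have
\begin{align*}
\Delta_j&=\Delta_{j-1}y_j-v^{A_{i,j}}\Delta_{j-3}p_{j-2}z_{j+1}\\
&=v^{-m_j}y_j\Delta_{j-1}-v^{1-\theta-m_{j-2}}z_{j+1}p_{j-2}\Delta_{j-3}.
\end{align*}
For odd $j$ the same holds with every product reversed.
\item[(b)] We have
$$\Delta_jz_j=\begin{cases}v^{d_j-2}\big(\Delta_{j-1}p_j+v^{1-m_{j-1}}\Delta_{j-2}p_{j-1}z_{j+1}\big),&j\text{ even};\\
v^{-m_j}\big(\Delta_{j-1}p_j+v^{-1}\Delta_{j-2}p_{j-1}z_{j+1}\big),&j\text{ odd}.\end{cases}$$
\item[(c)] If $j+1\leq n$, then
$$y_{j+1}\Delta_j=\begin{cases}v^{-m_{j+1}}\Delta_jy_{j+1}+v^{-1-m_{j-1}}(v^{-1}-v)\Delta_{j-2}p_{j-1}z_{j+2},&j\text{ even};\\
v^{m_{j+1}}\big(\Delta_jy_{j+1}+v^{-\theta}(v-v^{-1})\Delta_{j-2}p_{j-1}z_{j+2}\big),&j\text{ odd}.\end{cases}$$
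\item[(d)] If $j+2\leq n$, then $\Delta_jy_{j+2}=v^{\eps_j}y_{j+2}\Delta_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x^{\ba}=v^{-\frac14(|\ba|,|\ba|)}X^{\ba}$ and $\bs_k=\by_{[i,k]}$. By (\ref{Identification}) we have $z_k=x^{\bz_k}$, $p_k=x^{\bp_k}$, $y_k=x^{\by_k}+x^{\by_k+\bg_k}$ and $\Delta_k=\sum_Sx^{\bs_k+\bg_S}$, summed over the independent $S\subseteq[i,k]$. Monomials multiply by
$$x^{\ba}x^{\bb}=v^{\varphi(\ba,\bb)}x^{\ba+\bb},\qquad\varphi(\ba,\bb)=\tfrac12(|\ba|,|\bb|)+\tfrac12\Lambda(\ba,\bb).$$
Here $\varphi(\be_k,\be_l)$ is $(\beta_k,\beta_l)$ for $k>l$ and $0$ for $k<l$. If one argument is some $\bg_k$, then $\varphi=\frac12\Lambda$ is given by Lemma \ref{Form}. For $k\neq l$, equations (\ref{Mesh}) and (\ref{EtaZeta}) give
\begin{align}
\label{Products}
(\eta_k,\zeta_l)=\chi(|k-l|\leq2),\qquad(\eta_k,\eta_l)=\chi(|k-l|=3)+(d_k+d_l-4)\chi(k\sim l).
\end{align}
In particular $m_j=\theta+d_j-2$, and for $k\geq i$ we get the following table.
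\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
&$\varphi(\bs_{k-1},\by_k)$&$\varphi(\by_k,\bs_{k-1})$&$\varphi(\bs_{k-1},\bz_k)$&$\varphi(\bz_k,\bs_{k-1})$\\ \hline
$k$ even&$0$&$m_k$&$\chi(k\geq i+2)$&$\chi(k\geq i+1)$\\ \hline
$k$ odd&$m_k$&$0$&$\chi(k\geq i+1)$&$\chi(k\geq i+2)$\\ \hline
\end{tabular}
\end{center}

Let $R_j=\sum_Sx^{\bs_j+\bg_{j-1}+\bg_j+\bg_S}$, summed over the independent $S\subseteq[i,j-3]$. These are the monomials that occur in the product of $\Delta_{j-1}$ and $y_j$ but not in $\Delta_j$. Note that $\bs_j+\bg_{j-1}+\bg_j=\bs_{j-3}+\bp_{j-2}+\bz_{j+1}$, and that $\bz_{j+1}$ pairs to zero with $\bs_{j-3}+\bg_S$ and with $\bp_{j-2}$ in either order. For even $j$, multiplying out gives
\begin{align*}
\Delta_{j-1}y_j&=\Delta_j+v^{-1}R_j,&\Delta_{j-3}p_{j-2}z_{j+1}&=v^{\chi(j\geq i+4)}R_j,\\
y_j\Delta_{j-1}&=v^{m_j}(\Delta_j+vR_j),&z_{j+1}p_{j-2}\Delta_{j-3}&=v^{m_{j-2}+\chi(j\geq i+3)}R_j.
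\end{align*}
For odd $j$ the same four formulae hold with the products on the left reversed. Eliminating $R_j$ proves (a). Writing the formulae for $j+1$ and eliminating $\Delta_{j+1}$ and $R_{j+1}$ proves (c).

For (b), let $\Sigma'$ and $\Sigma''$ be the sums of the $x^{\bs_j+\bz_j+\bg_S}$ over the independent $S\subseteq[i,j]$ with $j\notin S$ and $j\in S$, respectively. Then
$$\Delta_jz_j=v^{r_1}(\Sigma'+v^{-\eps_j}\Sigma''),\qquad\Delta_{j-1}p_j=v^{r_2}\Sigma',\qquad\Delta_{j-2}p_{j-1}z_{j+1}=v^{r_3}\Sigma'',$$
where $r_1=\varphi(\bs_j,\bz_j)$, $r_2=\varphi(\bs_{j-1},\bp_j)$ and $r_3=\varphi(\bs_{j-2},\bp_{j-1})+\varphi(\by_{j-1},\bz_{j+1})$. The triple $(r_1,r_2,r_3)$ is $(d_j-1,\,1,\,m_{j-1}+1)$ for even $j$ and $(1,\,m_j+1,\,m_j+1)$ for odd $j$. This proves (b).

Finally, by Lemma \ref{Form}, every term of $\Delta_j$ commutes with both terms of $y_{j+2}$ up to the same power of $v$. The exponent is $\Lambda(\bs_j,\by_{j+2})=\eps_j(s_{i,j},\eta_{j+2})=\eps_j$, which proves (d).
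\end{proof}

\begin{remark}
The formulae in \cite{Lampe} are written for odd $n$. In that case $d_j=2$ for even $j$, and $m_{j+1}=1$ for odd $j$ in part (c). Only the $\eta_l$ with $l\not\equiv k\pmod2$ contribute to $m_k$. Together with (\ref{Products}) this shows that our exponents agree with those given there.
\end{remark}

We finish with the main theorem.

\begin{theorem}
\label{Main}
For every $n\geq3$, the integral form $\mathcal{A}_v(w)$ is a quantum cluster algebra of type $A_n$ over $\ZZ[v^{\pm1/2}]$.
\begin{itemize}
\item[(a)] An initial seed has the mutable variables $v^{1/2}z_i$ and the frozen variables $v^{\frac14(|y_i|+|z_i|,|y_i|+|z_i|)}p_i$ for $1\leq i\leq n$. Its quiver is the one described in Section \ref{Seed}.
\item[(b)] The other quantum cluster variables are the $v^{\frac14(s_{i,j},s_{i,j})}\Delta^v_{i,j}$ with $1\leq i\leq j\leq n$.
\end{itemize}
In particular, every quantum cluster variable lies in $\mathcal{B}^*$ up to a power of $v^{1/2}$.
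\end{theorem}

\begin{proof}
By Proposition \ref{ClusterVariables} and (\ref{Identification}), the elements listed in (a) and (b) are exactly the quantum cluster variables of $\mathcal{A}$. They lie in $\mathcal{A}_v(w)$, which is a ring by Corollary \ref{Ring}. Hence $\mathcal{A}\subseteq\mathcal{A}_v(w)$. Conversely, every $E[\ba]^*$ is a power of $v^{1/2}$ times a product of the quantum cluster variables $\tz_i=Z_i$ and $\ty_i=D_{i,i}$. So $\mathcal{A}_v(w)=\mathcal{A}$.
\end{proof}

\end{document}
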